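\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lloc}{\mathbf L^1_{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{\bf Conservation Laws with Discontinuous Gradient-Dependent Flux: the Unstable Case without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a scalar conservation law whose flux is $f(u)$ where the solution increases and $g(u)$ where it decreases, in the unstable case $f>g$. For uniformly convex fluxes, Amadori, Bressan and Shen proved that every piecewise monotone initial datum has a unique global solution with a minimal number of interfaces. We extend their theorem to locally Lipschitz fluxes, with no convexity assumption and no restriction on inflection points.

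The Lax condition is replaced by a geometric condition, which is equivalent to it in the convex case. With this notion of admissibility, the Cauchy problem is solvable for all piecewise monotone data if and only if every half line lying between the graphs of $f$ and $g$ touches both of them. The solution is then global and unique.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the conservation law
\begin{equation}\label{claw}
u_t+\bigl[\theta f(u)+(1-\theta)g(u)\bigr]_x=0,\qquad
\theta=\begin{cases}1&\text{where }u_x>0,\\ 0&\text{where }u_x<0.\end{cases}
\end{equation}
This equation was introduced by Amadori, Bressan and Shen \cite{ABS1,ABS2}. It is motivated by hysteresis in traffic flow, where accelerating and braking cars follow different fundamental diagrams (see also \cite{CF}). When $f<g$, the switch acts as a diffusion, and a contractive semigroup exists for general smooth fluxes \cite{ABS1}. When $f>g$, it acts as a backward diffusion, and even a constant datum can have infinitely many solutions. The main result of \cite{ABS2} restores uniqueness when $f,g\in\mathcal C^2$ and $f'',g''\ge c_0>0$: every piecewise monotone datum has exactly one global, Lax admissible solution with a minimal number of interfaces.

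Our purpose is to remove the convexity assumption from this theorem. We always assume
\begin{itemize}
\item[\bf(A)] \emph{The functions $f,g:\R\to\R$ are locally Lipschitz, and $f>g$.}
\end{itemize}
The only other hypothesis concerns the strip $\Sigma=\{(v,F):\ g(v)\le F\le f(v)\}$.
\begin{itemize}
\item[\bf(H)] \emph{Every half line contained in $\Sigma$ meets both the graph of $f$ and the graph of $g$.}
\end{itemize}
This is a condition at infinity, which places no restriction on the fluxes on a bounded interval. It holds whenever $\Sigma$ contains no half line. This is the case if $g$ is uniformly convex, if $f$ is uniformly concave, or if $f,g$ are polynomials with the same leading term, of degree at least two.

The results can be summarized as follows; the precise statement is Theorem~\ref{main}.
\begin{itemize}
\item[(i)] For nonconvex fluxes, the Lax and Oleinik inequalities and the minimality of the interfaces do not determine a solution. We add a \emph{crossing condition} on the Rankine--Hugoniot line. For the fluxes of \cite{ABS2}, the admissible jumps are still exactly the Lax jumps.
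\item[(ii)] Under (H), every piecewise monotone datum has a unique global admissible solution with a minimal number of interfaces.
\item[(iii)] If (H) fails, some datum with one interface has no such solution, even locally in time.
\end{itemize}

The later papers on the unstable case known to us also assume that the fluxes have no inflection points. Bianchini, Briani and Piccoli \cite{BBP} construct solutions for strictly concave fluxes on a bounded range of densities, allowing $f=g$ on part of this range. Bressan and Kanale Suresha \cite{BK} study a stochastic version, with $f$ concave and $g$ quadratic. In the stable case, a uniqueness theorem for general fluxes was proved by Bressan and Shen \cite{BS}. Our crossing condition resembles the selection of detonation waves by their internal profile in scalar models of combustion \cite{LZ,M}.

In \cite{ABS2} one first computes the solution on each side of an interface, and then locates the interface by an ODE. Without convexity the two sides cannot be computed in advance, because interfaces emit waves. Moreover, one jump can split into two interfaces, which may later merge. We use instead Dafermos' polygonal approximations \cite{D}, together with two tools of Bressan's semigroup approach \cite{B}: shifting the fronts along a path of data, and estimating an instantaneous error. The main new estimate is Lemma~\ref{key}, which bounds the amplification of a shift through any number of interactions.

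Section~2 introduces the admissible jumps and a family of invariant regions. Section~3 deals with Riemann problems and wave interactions. The main theorem is stated in Section~4 and proved in Section~5. Section~6 discusses its scope.

\section{Admissible jumps and an example of non-uniqueness}

Condition (H) is assumed from now on, except in the proof of its necessity.

A \emph{state} is a point $P=(u_P,F_P)$ on the graph of $f$ (an \emph{$f$-state}, where $\theta=1$) or on the graph of $g$ (a \emph{$g$-state}, where $\theta=0$). We write $AB$ for the jump with left state $A$ and right state $B$, where $u_A\ne u_B$. The line through $A$ and $B$ is the graph of an affine function $\ell_{AB}$, whose slope $\lambda_{AB}$ is the Rankine--Hugoniot speed. Upward jumps between $f$-states and downward jumps between $g$-states are called \emph{classical}. All other jumps are called \emph{switching}.

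A line through a state $P$ \emph{crosses $\Sigma$ forward from $P$} if, starting at $P$ and moving along the line with $v$ increasing, one reaches the other graph without leaving $\Sigma$. Crossing \emph{backward} is defined in the same way, with $v$ decreasing.

\begin{definition}\label{adm}
A jump $AB$ is {\bf admissible} if its line $\ell=\ell_{AB}$ satisfies the following conditions.
\begin{itemize}
\item[\bf(O)] If $u_A<u_B$, then $\ell\le f$ on $[u_A,u_B]$. If $u_A>u_B$, then $\ell\ge g$ on $[u_B,u_A]$.
\item[\bf(C)] If the jump is switching, then $\ell$ crosses $\Sigma$ from each of the two states: forward from a left $f$-state or a right $g$-state, and backward from a left $g$-state or a right $f$-state.
\end{itemize}
\end{definition}

Here (O) is Oleinik's chord condition \cite{O}, with the flux chosen according to the direction of the jump, as in \cite{BS}. Condition (C) says that each adjacent monotone piece of the solution can be continued beyond its extreme value, along the line of the jump, until the switch between the two fluxes is complete.

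Admissibility is unchanged if the same affine function is subtracted from $f$ and $g$. It is also preserved by the symmetries
\[
\text{(S1)}\quad x\mapsto -x,\ \ (f,g)\mapsto(-g,-f),\qquad\quad
\text{(S2)}\quad u\mapsto -u,\ \ (f,g)\mapsto\bigl(-g(-\,\cdot),-f(-\,\cdot)\bigr).
\]
Each of them exchanges $f$-states with $g$-states, and upward with downward jumps.

We record some direct consequences of the definition. For a jump between different graphs, (O) implies (C) at the state with the smaller value of $u$. By (H), a line $\ell$ fails to cross $\Sigma$ forward from an $f$-state $P$ exactly when
\begin{equation}\label{fail}
\ell>g\ \text{ on }[u_P,c]\quad\text{and}\quad \ell(c)>f(c)\qquad\text{for some }c>u_P .
\end{equation}
Thus the slopes allowed by (C) at a given left or right state form a closed half line, and (C) can be written as
\begin{equation}\label{lax}
\lambda^r(B)\le\lambda_{AB}\le\lambda^l(A)
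\end{equation}
for suitable functions $\lambda^l,\lambda^r$ of the state. Every admissible jump satisfies
\begin{equation}\label{trans}
\lambda^l(A)\ge\min\{\lambda_{AB},\lambda^l(B)\},\qquad
\lambda^r(B)\le\max\{\lambda_{AB},\lambda^r(A)\}.
\end{equation}
For switching jumps this follows from \eqref{lax}. For a classical upward jump, the line through $A$ with slope $\min\{\lambda_{AB},\lambda^l(B)\}$ runs first below the chord $AB$, and then below a crossing segment from $B$. Hence it crosses $\Sigma$. The other cases are symmetric.

If two admissible jumps $AB$, $BC$ have the same speed and $A\neq C$, then $AC$ is admissible, by (O) and \eqref{trans}. We say that the two jumps can be \emph{merged}.

Finally, let the values of $u$ range in a compact interval, and let $L\ge1$ be a Lipschitz constant for $f,g$ on a neighborhood of it. Then admissible jumps satisfy $|\lambda_{AB}|\le L$. Consequently
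\begin{equation}\label{gap}
|u_A-u_B|\ \ge\ \delta:=\frac{\min(f-g)}{2L}\qquad\text{if $A,B$ lie on different graphs.}
\end{equation}

\begin{remark}\label{convex}
For $\mathcal C^1$ fluxes, (O) and (C) imply the Lax inequalities. For the convex fluxes of \cite{ABS2} the converse is also true. Indeed, a Lax jump is then downward \cite[Lemma 2.1]{ABS2}, and (O) follows from the convexity of $g$. At an $f$-state, the Lax inequality says that the half line considered in (C) stays below $f$. This half line meets the graph of $g$, because $g$ is superlinear.
\end{remark}

\begin{example}
Let $f(u)=1+u^2=-g(u)$ for $|u|\le2$, and extend the fluxes so that (A) and (H) hold. Take $\bar u=0$, with $\bar\theta=1$ for $x<0$ and $\bar\theta=0$ for $x>0$. One weak solution is
\[
u=\begin{cases}x/(2t)&\text{if }0<x<2\sqrt2\,t,\\0&\text{otherwise,}\end{cases}
\qquad
\theta=\begin{cases}1&\text{if }x<2\sqrt2\,t,\\0&\text{if }x>2\sqrt2\,t.\end{cases}
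\]
A second one is $\bigl(u(t,-x),\,1-\theta(t,-x)\bigr)$. Both have a single interface, and both satisfy (O) and the Lax inequalities. Some further condition is therefore needed for uniqueness.
\end{example}

The example also shows that the maximum principle fails. We now find a substitute. A \emph{window} is a segment contained in $\Sigma$, together with three states $W_1,W_2,W_3$ on it, which are ordered by increasing $u$ and lie alternately on the two graphs. An affine function whose weak signs alternate at three points is zero. Hence:
\begin{equation}\label{rigid}
\begin{gathered}
\text{if $\ell$ meets the two graphs alternately at three points of an interval $I$,}\\
\text{and $\ell^*$ is affine with $g\le\ell^*\le f$ on $I$, then $\ell^*=\ell$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{windows}
Condition {\rm(H)} holds if and only if, for every $R$, there are windows in $\{v\ge R\}$ and in $\{v\le -R\}$.
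\end{lemma}

\begin{proof}
If such windows exist, (H) follows from \eqref{rigid}. Conversely, assume (H). If a half line over $[R,\infty[$ lies in $\Sigma$, all its tails meet both graphs, so it contains a window. Otherwise, by compactness, there is a largest $M>R$ such that some affine $\ell$ satisfies $g\le\ell\le f$ on $[R,M]$. We apply Chebyshev's alternation argument. If $\ell$ had no three alternating contacts, its contact sets with $f$ and $g$ would lie strictly on opposite sides of some $v_0\in\R$. For small $\ve$, one of the lines $\ell\pm\ve(v-v_0)$ would then lie strictly between $g$ and $f$ on $[R,M]$. This contradicts the maximality of $M$. The case $v\le-R$ is symmetric.
\end{proof}

A state $P$ is \emph{below} a window if $u_P\le u_{W}$, where $W\in\{W_1,W_2\}$ lies on the same graph as $P$. It is \emph{above} the window if $u_P\ge u_W$, where $W\in\{W_2,W_3\}$ lies on the same graph as $P$. A \emph{box} is the set of states above one window and below another. Boxes are compact, and every bounded set of states lies in a box.

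A \emph{chain} is a finite sequence of states in which consecutive states form admissible jumps. It is a \emph{fan} if the speeds are strictly increasing.

\begin{lemma}\label{inv}
If the two end states of a fan are below a given window, then so are all its states. The same holds with ``above'' in place of ``below''.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first statement when $W_2$ is an $f$-state. After subtracting an affine function, we have $a<b<c$ with
\[
g\le0\le f\ \text{ on }[a,c],\qquad g(a)=f(b)=g(c)=0 .
\]
Write $b=\tau a+(1-\tau)c$. Call a state \emph{low} if it is below the window, \emph{middle} if it is a $g$-state with $a<u<c$, and \emph{high} otherwise. For a line $\ell$, define $J(\ell,P)$ to be $0$, $\tau\ell(a)$ or $\ell(b)$ in these three cases. We claim that
\begin{equation}\label{J}
J(\ell,B)\le J(\ell,A)\qquad\text{for every admissible jump $AB$, with }\ell=\ell_{AB}.
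\end{equation}
If a switching jump has a middle right state, then $\lambda_{AB}\ge0$. Otherwise $\ell<0$ on $]u_B,c]$, so $\ell$ would fall below $g$ before reaching $f$. In the same way, a middle left state gives $\lambda_{AB}\le0$. There are six cases to check.
\begin{itemize}
\item \emph{Low to high.} By (O), $\ell(b)\le f(b)=0$.
\item \emph{High to low.} We have $\ell\ge0$ at $\min\{u_A,c\}$. This follows from (O) if $u_A\ge c$, and otherwise from the fact that $A$ is an $f$-state. Likewise $\ell\ge0$ at $\max\{u_B,a\}$. Hence $\ell(b)\ge0$.
\item \emph{Low to middle.} The jump is switching, so $\ell(a)\le\ell(u_B)\le0$.
\item \emph{Middle to high.} The jump is switching, so $\ell(c)\le\ell(u_A)\le0$.
\item \emph{Middle to low.} If $u_B\le a$, then $\ell(a)\ge0$ by (O). Otherwise $B$ is an $f$-state, the jump is switching, and $\ell(a)\ge\ell(u_B)\ge0$.
\item \emph{High to middle.} As in the previous case, $\ell(c)\ge0$.
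\end{itemize}
Since $\ell(b)=\tau\ell(a)+(1-\tau)\ell(c)$, this proves \eqref{J}.

From one jump of a fan to the next, the line rotates about their common state $P$ and its slope increases. This strictly decreases $J(\ell,P)$, unless $P$ is low. Thus $J$ is nonincreasing along the fan. It vanishes at both ends, so every state is low.
\end{proof}

\section{Riemann problems and wave interactions}

\begin{definition}\label{prof}
A {\bf piecewise monotone profile} is a bounded, state-valued function $P(x)$, or equivalently a pair $(u,\theta)$, with the following property. There are points $y_1\le\dots\le y_N$ which divide $\R$ into $N+1$ open intervals, possibly empty, of two alternating kinds: on one kind $\theta=1$ and $u$ is nondecreasing, and on the other $\theta=0$ and $u$ is nonincreasing. We take $N$ as small as possible, and call the $y_k$ the {\bf interfaces}.
\end{definition}

Thus a discontinuity of $\theta$ counts as one interface, while a switching jump between two states on the same graph counts as two. In \cite{ABS2} the latter is counted once. For nonconvex fluxes it can split into two discontinuities of $\theta$ at a later time.

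Up to symmetry, there are two local configurations. Consider a profile which takes constant values $P_l$ near $-\infty$ and $P_r$ near $+\infty$, with first components $u_l,u_r$. It is
\begin{itemize}
\item of \emph{type I} if $N=1$, $P_l$ is an $f$-state and $P_r$ is a $g$-state;
\item of \emph{type II} if $N=2$, both end states are $f$-states, and $u_l>u_r$.
\end{itemize}
In both cases, no profile with the same end states has fewer interfaces. For type II we have $u\ge u_l$ to the left of $y_1$, and $u\le u_r$ to the right of $y_2$. The type of a chain is that of a piecewise constant profile which takes its states in order.

\subsection{Uniqueness of self-similar solutions}

\begin{lemma}\label{riem}
For given end states, there is at most one self-similar weak solution of \eqref{claw}, of type I or II, whose jumps are all admissible.
\end{lemma}

\begin{proof}
Write the solution as $(u(\xi),F(\xi))$, with $\xi=x/t$, and set $\ell_\xi(v)=F(\xi)+\xi(v-u(\xi))$. By the conservation law, $\ell_\xi(v)$ is Lipschitz in $\xi$, and
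\begin{equation}\label{rot}
\partial_\xi\ell_\xi(v)=v-u(\xi).
\end{equation}
These lines determine the solution. We claim that, for a.e.\ $\xi$, the line $\ell=\ell_\xi$ has the following two properties. Intervals with reversed endpoints are understood to be empty.
\begin{itemize}
\item[(P)] There are $p\ge u_l$ and $p'\le u_r$ with $\ell\ge g$ on $[p',p]$ and $\ell(p)\ge f(p)$. For type II, also $\ell(p')\ge f(p')$.
\item[(Q)] There is $q$ with $\ell(q)\le g(q)$ and $\ell\le f$ on $[u_l,q]$. For type I, $q\ge u_r$. For type II, $\ell\le f$ on $[q,u_r]$.
\end{itemize}
The claim implies the lemma. Indeed, let $\tilde\ell<\ell$ be parallel lines, where $\tilde\ell$ satisfies (P) and $\ell$ satisfies (Q). Then $\ell(p)>f(p)$, so $q<p$. We also have $q\ge p'$, directly for type I and by the same argument for type II. Hence $g(q)\le\tilde\ell(q)<\ell(q)\le g(q)$, which is impossible.

To prove the claim, let $\xi_1\le\xi_2$ be the speeds of the interfaces, with $\xi_2=+\infty$ for type I. Let $AB$ be the jump at $\xi_1$. If it is downward, put $p=u_A$ and let $q$ be the end of the forward crossing from $A$. If it is upward, put $q=u_B$ and let $p$ be the end of the forward crossing from $B$. In both cases $\ell_{\xi_1}(p)=f(p)$, $\ell_{\xi_1}(q)=g(q)$, and $u\le\min\{p,q\}$ everywhere. For type II define $p'\le\inf u$ symmetrically from the jump at $\xi_2$, so that $\ell_{\xi_2}(p')=f(p')$. For type I put $p'=u_r$. Then
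\begin{equation}\label{supp}
\ell_\xi\le f\ \text{ on }[u_l,q]\quad\text{for }\xi\le\xi_1,\qquad\quad
\ell_\xi\ge g\ \text{ on }[p',p]\quad\text{for }\xi_1\le\xi\le\xi_2 .
\end{equation}
Indeed, by \eqref{rot}, the maximum of $\xi\mapsto\ell_\xi(v)$ on the first range is attained either where $u$ passes through the level $v$, or at $\xi_1$ if $v\ge u_A$. At that point (O) or (C) gives the first inequality. The second is proved in the same way.

For $\xi_1\le\xi\le\xi_2$, property (P) follows from \eqref{rot} and \eqref{supp}. For $\xi_1<\xi<\xi_2$, property (Q) holds with $u(\xi)$ in place of $q$. This is because $\ell_\xi\le\ell_{\xi_1}$ for $v\le u(\xi)$ and, for type II, $\ell_\xi\le\ell_{\xi_2}$ for $v\ge u(\xi)$. For $\xi<\xi_1$, property (Q) follows from \eqref{rot} and \eqref{supp}. Property (P) holds with $u(\xi)$ in place of $p$, because $\ell_\xi\ge\ell_{\xi_1}$ for $v\le u(\xi)$. The range $\xi>\xi_2$ is symmetric.
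\end{proof}

\subsection{Interactions for polygonal fluxes}

In the rest of this section the fluxes are \emph{polygonal}. By this we mean that they are affine between consecutive points of a locally finite set of \emph{nodes}, and that the windows in Lemma~\ref{windows} can be chosen with their three states over nodes. All states considered lie over nodes.

Let $A,B,C$ be consecutive states of a chain of type I or II, with $\lambda_{AB}>\lambda_{BC}$. An \emph{interaction} replaces these two jumps by a fan from $A$ to $C$, and gives a chain of the same type. We construct this fan case by case.

\medskip\noindent
CASE 1: $u_B$ lies between $u_A$ and $u_C$. We take the single jump $AC$. To check admissibility, by (S1) we may assume that it is downward. Then $B$ lies below the chord $AC$, so (O) holds. If $A$ is an $f$-state, then $AB$ is switching, and $\lambda_{AC}<\lambda_{AB}\le\lambda^l(A)$. Similarly, $\lambda_{AC}>\lambda^r(C)$ if $C$ is an $f$-state.

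\medskip
Otherwise $u_B$ is larger than both $u_A,u_C$ (a \emph{peak}) or smaller than both (a \emph{valley}). Valleys occur only for type II. They reduce to peaks by the composition of (S1) and (S2), which preserves this type, and we give them the same case numbers. At a peak, $A$ is an $f$-state to the left of the first interface. Normalizing $\ell_{BC}=0$, we have
\begin{equation}\label{peak}
F_A<0,\qquad g\le0\ \text{ on }[u_C,u_B],\qquad \lambda^l(A)\ge0 .
\end{equation}
The last inequality follows from \eqref{lax} and \eqref{trans}, since one of the two jumps is switching.

\medskip\noindent
CASE 2: a peak where $C$ is a $g$-state. By \eqref{peak}, $u_A\ne u_C$. Suppose $u_A>u_C$. Take the least concave function on $[u_C,u_A]$ which lies above $g$ and passes through $A$. Its graph lies between the chord $AC$ and the line $F=0$, so its slopes are $\le0\le\lambda^l(A)$. Its vertices therefore form a fan of downward jumps from $A$ to $C$. If $u_A<u_C$, applying (S1) to the three states gives a fan of upward jumps.

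\medskip
We call the interactions in Cases 1 and 2 \emph{simple}. Their new states lie in the triangle $ABC$. A simple interaction either lowers the total variation of $u$, or preserves it and shortens the chain. It does not enlarge the range of $u$, so only finitely many simple interactions can occur in succession.

This already solves the Riemann problem of type I. Form a chain by going up from $P_l$ along $f$ through consecutive nodes, passing from $f$ to $g$ by the states $W_1,W_2$ of a high window, and going down along $g$ to $P_r$. Perform interactions as long as possible, and then merge jumps of equal speed. The result is a fan from $P_l$ to $P_r$.

\medskip\noindent
CASE 3: a peak where $C$ is an $f$-state. The chain is of type II, and $u_C\le u_r<u_l\le u_A$. Temporarily raise both fluxes at the node $u_A$, by the same amount, so that $A$ becomes a $g$-state. By (S2) and the previous paragraph, there is a fan from $A$ to $C$ with one interface. It goes down from $A$ to a state $D$, and then up from $D$ to $C$, where possibly $D=C$. We claim that all its speeds are $\le0$.

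It is enough to consider the last jump $EC$. If it is downward, then $F_E\le0$ by \eqref{peak}, and the claim follows. Suppose it is upward, with positive speed. Condition (C) for $BC$ gives $m<u_C$ such that $g(m)=0$ and $f\ge0$ on $[m,u_C]$. The upward part of the fan has larger slopes than the downward part, and both have $D$ as their leftmost point. Hence the upward part lies above the downward part, and so above $g$. This forces $u_E>m$. Since $F_E<0$, the state $E$ is a $g$-state. But $\ell_{EC}<0$ on $[m,u_E]$, so this line does not cross $\Sigma$ backward from $E$. This contradiction proves the claim.

Now restore the fluxes. Only the first jump is affected. It still satisfies (O), and it satisfies (C) at $A$ because $\lambda^l(A)\ge0$. Thus we have a fan for the original fluxes.

\medskip
In summary, at a peak with $u_A>u_C$, the fan goes down from $A$ to a state $D$ and then up to $C$. All its speeds are $\le0$, and the states strictly between $A$ and $D$ are $g$-states. Since the speeds increase, $D$ lies on or below the line $AC$, and the upward part is convex. Therefore
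\begin{equation}\label{wedge}
u_P\le u_C,\qquad 0\le F_P\le\ell_{AC}(u_P)\qquad\text{for all states $P$ from $D$ to $C$.}
\end{equation}

\subsection{A bound for arbitrary sequences of interactions}

\begin{lemma}\label{trap}
Let $AB$ be an admissible upward jump from an $f$-state to a $g$-state. Then there is a window with $u_A\le u_{W_1}<u_{W_2}\le u_B$.
\end{lemma}

\begin{proof}
Among all jumps of this kind with nodal values in $[u_A,u_B]$, choose one, $A'B'$, with $u_{B'}$ minimal. Normalize its line to be $0$. By (C) there is $d>u_{B'}$ such that $f(d)=0$ and $g\le0\le f$ on $[u_{B'},d]$. If $g\le0$ on $[u_{A'},u_{B'}]$, then $A',B',(d,0)$ form the required window.

Otherwise $g$ has a positive maximum on $[u_{A'},u_{B'}]$ at an interior node $c$. Among the lines joining $(c,g(c))$ to an $f$-state over a node in $[u_{A'},c[$, take the one with the largest slope. This slope is positive. The line lies below $f$ on $[u_{A'},c]$, above $g$ on $[c,d]$, and above $f$ at $d$. It thus defines an admissible upward jump ending at $c<u_{B'}$, a contradiction.
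\end{proof}

Attach a real \emph{label} $\kappa(P)$ to each state of a chain. At an interaction, $A,B,C$ are not collinear, so there is a unique affine function $\Delta$ on the $(v,F)$ plane which agrees with their labels. Give each new state $P$ the label $\Delta(P)$. In Section~5, the labels will measure how the primitive of $u$ changes when the initial fronts are shifted.

\begin{lemma}\label{key}
Start from a chain of type I or II contained in a box. Then every sequence of interactions is finite, and all states remain in the box. Along any such sequence, $\max|\kappa|$ grows at most by a factor $C_0$. This factor depends only on the range of $u$ in the box, on $\delta$ in \eqref{gap} and, for type II, on a positive lower bound for $u_l-u_r$.
\end{lemma}

\begin{proof}
The box is invariant by Lemma~\ref{inv}. Simple interactions do not increase $\max|\kappa|$, so only type II needs attention. The constants in $\OO(\cdot)$ depend only on the quantities in the statement.

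\smallskip
{\bf 1.} Consider one peak with $u_C\le u_r$, normalized as in \eqref{peak}. Set $\ve=|F_A|$, and suppose that the labels of $A,B,C$ are $\OO(K)$. Since $u_A-u_C\ge u_l-u_r$, we have
\[
\lambda_{AC}=\OO(\ve),\qquad \partial_v\Delta=\OO(K),\qquad\partial_F\Delta=\OO(K/\ve).
\]
By \eqref{wedge} and the sign of the speeds, all new states satisfy $-\ve\le F\le F_D=\OO(\ve)$. The downward part of the fan is concave and nonincreasing as a function of $v$. Hence those of its jumps which lie in $\{u\le u_r\}$ have speed $\OO(\ve)$. We conclude that:
\begin{itemize}
\item[(a)] all new labels are $\OO(K)$;
\item[(b)] across a new downward jump contained in $\{u\le u_r\}$, the label changes by $\OO(K)$ times the size of the jump.
\end{itemize}
The symmetric statements hold for valleys.

\smallskip
{\bf 2.} After the first interaction in Case 3, all downward jumps of the chain belong to the new fan, so their speeds are nondecreasing. This property then persists. Indeed, Case 1 can only involve upward jumps. A peak in Case 2 either removes the first downward jump, or replaces it by a fan with no larger speeds. Valleys are symmetric, and Case 3 again replaces all downward jumps.

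A state with $u_r<u<u_l$ lies between two downward jumps. From now on it can therefore never be removed, and in its presence Case 3 cannot occur. By (a), the first interaction in Case 3, and the first creation of such a state, each cost a bounded factor. It remains to treat the stage between these two events, the second of which may never happen.

\smallskip
{\bf 3.} During this stage one downward jump, the \emph{main jump}, spans $[u_r,u_l]$. Define
\[
w=\frac{u_l+u_r}2,\qquad K=\max_P\frac{|\kappa(P)|}{|u_P-w|}.
\]
Then $K$ is comparable to $\max|\kappa|$. An interaction which does not involve the main jump is simple, with $A,B,C$ on the same side of $w$. It does not increase $K$.

Up to symmetry, any other interaction is a peak in which $BC$ is the main jump. Call \emph{side jumps} the new downward jumps other than the new main jump, and let $s$ be the sum of their sizes. We claim that
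\begin{equation}\label{growth}
K_{\rm new}\le\bigl(1+\OO(s)\bigr)K .
\end{equation}
The two affine functions $K(v-w)\pm\Delta$ are $\ge0$ at $A$ and $B$, and $\le0$ at $C$. Hence they are $\le0$ on the lines $AC$ and $BC$ for $v\le u_C$, and therefore on the whole wedge \eqref{wedge}. So $|\kappa(P)|\le K|u_P-w|$ for all states from $D$ to $C$. The other new states in $\{u\le u_r\}$ are joined to $D$ by side jumps, and for them \eqref{growth} follows from (b). If there are new states in $\{u\ge u_l\}$, then the jump starting at $A$ is a side jump between different graphs. In this case $s\ge\delta$, and \eqref{growth} follows from (a).

\smallskip
{\bf 4.} We show that all the side jumps created during this stage span intervals of $u$ with disjoint interiors. By symmetry, we consider those in $\{u\ge u_l\}$. Suppose an interaction creates some, and let $G$ be their lowest state. This is a $g$-state, and it is the left state of the new main jump. It suffices to show that all later side jumps lie in $\{u\le u_G\}$.

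As long as the main jump takes part only in valleys, these fall under Case 2 and produce downward fans. The left state of the main jump then remains a $g$-state with $u\le u_G$, and the new side jumps lie in $\{u\le u_G\}$.

Consider now the first peak $ABC$ involving the main jump. Here $AB$ is an upward jump from an $f$-state to a $g$-state, and $u_B\le u_G$. Every state of the chain other than $B$ has $u\le u_A$, and so is below the window of Lemma~\ref{trap}. By Lemma~\ref{inv}, from this interaction onward all states are below that window. In particular they satisfy $u\le u_B\le u_G$.

\smallskip
{\bf 5.} By Step 4, the sum of all the numbers $s$ is at most the length of the range of $u$. The bound on the labels now follows from \eqref{growth}.

Step 4 also shows that only finitely many interactions create side jumps. An interaction of the main jump which creates none strictly lowers the value at $w$ of the line of the main jump. Indeed, for a peak the new line is $\ell_{AD}$, and $\ell_{AD}(w)\le\ell_{AC}(w)<\ell_{BC}(w)$. This value ranges in a finite set, so the main jump interacts only finitely many times. All the remaining interactions are simple, hence the sequence is finite.
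\end{proof}

In particular, every Riemann problem of type II is solved by a fan. Form a chain by going up from $P_l$ along $f$, passing to $g$ through a high window, going down along $g$, passing back to $f$ by the states $W_2,W_3$ of a low window, and going up to $P_r$. Then perform interactions as long as possible, and merge jumps of equal speed.

\section{Piecewise monotone solutions to the Cauchy problem}

As in \cite{ABS2}, the initial datum is a piecewise monotone profile $(\bar u,\bar\theta)$. We write $F=\theta f(u)+(1-\theta)g(u)$.

\begin{definition}\label{sol}
A bounded function $P=(u,\theta)$ on $[0,T]\times\R$ is an {\bf admissible solution} with initial datum $(\bar u,\bar\theta)$ if the following holds.
\begin{itemize}
\item[(i)] Each $P(t)$ is a piecewise monotone profile, the map $t\mapsto P(t)$ is continuous into $\Lloc$, and $P(0)=(\bar u,\bar\theta)$.
\item[(ii)] The equation $u_t+F_x=0$ holds in the sense of distributions.
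\item[(iii)] For a.e.\ $t$, every discontinuity of $P(t)$ is an admissible jump.
\item[(iv)] The number $N(t)$ of interfaces is nonincreasing. On each time interval where it is constant, the interfaces $y_k(t)$ are locally Lipschitz.
\end{itemize}
\end{definition}

By (i), $N(t)$ is lower semicontinuous. Hence, just after a time $t$, no solution can have fewer than $N(t)$ interfaces. The monotonicity in (iv) is equivalent to requiring that it has exactly this number. It is thus the minimal interface condition of \cite{ABS2}, with interfaces counted as in Definition~\ref{prof}. The Lipschitz regularity of the interfaces, which in \cite{ABS2} comes with their description by an ODE, is here part of the definition.

\begin{theorem}\label{main}
Let $f,g$ satisfy {\rm(A)}.
\begin{itemize}
\item[(a)] If {\rm(H)} holds, then every piecewise monotone initial datum has an admissible solution defined for all $t\ge0$. This solution is unique on every interval $[0,T]$, and it takes values in every box which contains the initial states.
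\item[(b)] If {\rm(H)} fails, then there is an initial datum with one interface which has no admissible solution on $[0,T]$, for any $T>0$.
\end{itemize}
\end{theorem}

For uniformly convex fluxes (H) holds, and by Remark~\ref{convex} the solution in (a) is the one of \cite[Theorem 4.1]{ABS2}.

\section{Global existence and uniqueness}

We first prove that limits of admissible solutions are admissible. We then establish existence and uniqueness for data of types I and II, and finally patch these solutions together.

\subsection{Limits of admissible solutions}

Let $P$ satisfy (i), (ii) and (iv). Its \emph{potential} is a Lipschitz function $U$ with $U_x=u$ and $U_t=-F$. Since $f>g$, the potential determines $P$.

The profiles $P(t)$ have uniformly bounded variation. Where $N$ is constant, they are locally Lipschitz in $t$ with respect to the $\mathbf L^1$ distance. By \cite[Theorem 2.6]{B}, almost every time $t$ is therefore \emph{regular}, in the following sense. For every $x$, the rescalings $P(t+h\,\cdot,\,x+h\,\cdot)$ converge in $\Lloc$, as $h\to0+$, to a constant or to a single jump between the states $P(t,x\pm)$, with a finite speed $\lambda$. By (ii), $\lambda$ is the Rankine--Hugoniot speed. If $\ell$ is the line of the jump, then
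\begin{equation}\label{der}
\frac d{ds}\Bigl[v\,(x+\lambda s)-U(t+s,\,x+\lambda s)\Bigr]_{s=0}=\ell(v)\qquad\text{for all }v.
\end{equation}
At a point of continuity, \eqref{der} holds for any line $\ell$ through $P(t,x)$, with $\lambda$ its slope.

The rescaled interfaces must converge to the interfaces of the limit. Hence $\dot y_k=\lambda$ a.e., and $|\dot y_k|\le L$ for admissible solutions. Away from the interfaces, an admissible solution is a BV solution of a single conservation law, whose jumps satisfy Oleinik's condition. It is therefore the entropy solution. We use the classical facts that entropy solutions exist, are unique, propagate with speed at most $L$, and preserve monotonicity and pointwise bounds \cite{HR,K}. In particular, an admissible solution with data of type I or II keeps its end states, and hence its type.

\begin{lemma}\label{closed}
Let $f_n\to f$ and $g_n\to g$ locally uniformly, with uniform local Lipschitz constants, where all pairs satisfy {\rm(A)} and {\rm(H)}. Let $P_n$ be uniformly bounded admissible solutions for $(f_n,g_n)$, all of type I or all of type II. Assume that their initial data are constant on each side of a fixed bounded interval, and converge in $\Lloc$ to a profile of the same type. Then a subsequence converges in $\mathcal C([0,T];\Lloc)$ to an admissible solution $P$. The interfaces and the suitably normalized potentials converge locally uniformly.
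\end{lemma}

\begin{proof}
The theorems of Helly and Ascoli give a limit satisfying (i), (ii) and (iv). Its end states prevent any loss of interfaces. Consider a jump $AB$ of $P$, with line $\ell$, at a point $x_0$ and a regular time $t_0$. Below, $t$ is close to $t_0$ and $n$ is large.

\smallskip
{\bf 1.} To prove (O), by symmetry let $u_A<v<u_B$. For small $r>0$, set
\[
X_n(t)=\max_{|x-x_0|\le r}\bigl\{vx-U_n(t,x)\bigr\},
\]
and define $X$ in the same way from $U$. The maximum defining $X(t_0)$ is attained only at $x_0$. Hence that defining $X_n(t)$ is attained at an interior point, where $u_n(t,x-)\le v\le u_n(t,x+)$. By \eqref{der} and (O), $\dot X_n\le f_n(v)$ a.e. Therefore $X(t_0+s)-X(t_0)\le sf(v)$ for small $s>0$. By \eqref{der}, the left side is at least $s\ell(v)+o(s)$. Thus $\ell(v)\le f(v)$.

\smallskip
{\bf 2.} The proof of (C) involves only one interval of monotonicity. By symmetry, it suffices to treat a left $f$-state $A$ at an interface $x_0=y_k(t_0)$. Suppose that (C) fails, and let $c$ be as in \eqref{fail}. For suitable small $\eta,\ve>0$, the line $\ell^*=\ell-\eta$ satisfies
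\[
\ell^*>g\ \text{ on }[u_A-\ve,c],\qquad \ell^*<f\ \text{ on }[u_A-\ve,u_A+\ve],\qquad\ell^*(c)>f(c).
\]
The same is true for $f_n,g_n$. Let $c_n\in\,]u_A+\ve,c[$ be the first point after $u_A$ where $\ell^*=f_n$. We may assume that $c_n\to c_*$. Fix $x_1<x_0$ in the interval of monotonicity ending at $x_0$, and set
\[
X_n(t)=\max_{x_1\le x\le y^n_k(t)}\bigl\{c_nx-U_n(t,x)\bigr\}.
\]
Monotonicity and $\mathbf L^1$ convergence give $u_n(t,x_1+)<c_n$ and $p:=u_n(t,y_k^n(t)-)\ge u_A-\ve$.

We claim that $\dot X_n\le\ell^*(c_n)$ a.e. If $p>c_n$, the maximum is interior, and $\dot X_n\le f_n(c_n)=\ell^*(c_n)$ as in Step 1. If $p\le c_n$, it is attained at the interface. Then $\dot X_n=\ell_n(c_n)$, where $\ell_n$ is the line of the jump there. Note that $\ell_n(p)=f_n(p)\ge\ell^*(p)$. If we had $\ell_n(c_n)>\ell^*(c_n)=f_n(c_n)$, then $\ell_n\ge\ell^*>g_n$ on $[p,c_n]$, which contradicts (C) for $P_n$. This proves the claim.

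In the limit, the maximum at time $t_0$ is attained at $x_0$, because $c_*>u_A$. As in Step 1 we obtain $\ell(c_*)\le\ell^*(c_*)=\ell(c_*)-\eta$, a contradiction.
\end{proof}

\subsection{Stability of front tracking solutions}

For two profiles of the same type, with the same end states, define
\[
d(P,\tilde P)=\sup_x\Bigl|\int_{-\infty}^x(u-\tilde u)\,dx'\Bigr|+\max_k|y_k-\tilde y_k| .
\]

\begin{lemma}\label{stab}
Let the fluxes be polygonal, and let $P$ be a profile of type I or II with nodal values in a box. Then there is a unique admissible solution $S_tP$ which is piecewise constant on finitely many polygonal regions. It has nodal values in the same box. For two such data $P^0,P^1$ with the same end states, the solutions satisfy
\begin{equation}\label{lip}
\sup_{t\ge0,\ x\in\R}\Bigl|\int_{-\infty}^x\bigl(u^1-u^0\bigr)(t,x')\,dx'\Bigr|\le C_1\,d(P^0,P^1),
\end{equation}
where $C_1$ depends only on the quantities listed in Lemma~\ref{key}.
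\end{lemma}

\begin{proof}
{\bf 1.} Replace each initial discontinuity by a fan. At interfaces use the fans of Section~3, and elsewhere use the convex envelope of $f$ or the concave envelope of $g$. Let each jump travel with its own speed. Whenever two consecutive jumps are at the same point and the left one is faster, perform an interaction there. Several interactions may take place at one time. By Lemma~\ref{key}, their total number is finite. Coincident jumps of equal speed can be merged, so the result is an admissible solution.

For a short time after any $t_0$, and near any point, a piecewise constant admissible solution is a self-similar solution of a Riemann problem, with as many interfaces as the Riemann datum. Uniqueness thus follows from Lemma~\ref{riem} and the classical theory. This argument is local. Hence $S$ is a semigroup with propagation speed at most $L$.

\smallskip
{\bf 2.} On each interval of monotonicity, list all the states taken by $P^0$ or by $P^1$. Both data then take the same sequence of states, some on intervals of length zero. Interpolating the endpoints of these intervals linearly gives data $P^\sigma$, for $0\le\sigma\le1$. For $0<\sigma<1$, they all produce the same initial chain.

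Normalize the potentials by $U^\sigma=u_lx-F_{P_l}t$ near $x=-\infty$. On a region where the state is $Q$,
\begin{equation}\label{plane}
U^\sigma(t,x)=u_Qx-F_Qt+c_Q(\sigma).
\end{equation}
For a state $Q$ of the initial list, $c_Q$ is affine in $\sigma$. It equals the minimum (for an $f$-state) or the maximum (for a $g$-state) of $U^\sigma(0,x)-u_Qx$ over the corresponding closed interval of monotonicity. Writing $d=d(P^0,P^1)$, we obtain $c_Q'=c_Q(1)-c_Q(0)=\OO(d)$.

A state $Q$ in the fan of an initial discontinuity at $x_i(\sigma)$, with states $A,B$, has $c_Q=c_A+(u_A-u_Q)x_i$. For a classical jump, this is a fixed convex combination of $c_A$ and $c_B$. At an interface, $|x_i'|\le d$. Hence $c_Q'=\OO(d)$ for all states of the initial chain.

\smallskip
{\bf 3.} If an interaction occurs at $(t_0,x_0)$, then all incoming and outgoing states satisfy
\[
c_Q=U^\sigma(t_0,x_0)-u_Qx_0+F_Qt_0 .
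\]
The right side is affine in $Q$. Thus the constants $c_Q$ evolve by the rule for labels. Along a fixed sequence of interactions, every $c_Q$ is therefore affine in $\sigma$, and Lemma~\ref{key} applied to the labels $c_Q'$ gives $|c_Q'|\le C_1d$. Every sequence is finite and there are finitely many choices at each step, so there are only finitely many sequences. Consequently, for $0<\sigma<1$, the value $U^\sigma(t,x)$ is always given by one of finitely many functions \eqref{plane}, each with slope at most $C_1d$ in $\sigma$.

Let $\sigma_j\in\,]0,1[$ converge to $\sigma\in[0,1]$. By Lemma~\ref{closed}, a subsequence of the solutions converges to an admissible solution with datum $P^\sigma$. Its potential is a continuous selection from finitely many affine functions. The limit is therefore piecewise constant, and it equals $S_tP^\sigma$ by Step 1. So $\sigma\mapsto U^\sigma(t,x)$ is continuous on $[0,1]$. It is then Lipschitz with constant $C_1d$, which proves \eqref{lip}.
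\end{proof}

\subsection{Local solutions}

We return to general fluxes satisfying (A) and (H).

\begin{lemma}\label{local}
A datum of type I or II has a unique admissible solution on $[0,T]$. It takes values in every box containing the initial states.
\end{lemma}

\begin{proof}
{\bf 1.} Fix a box containing the initial states. Choose sets of nodes with mesh tending to zero. Let each set contain the values of $u$ at the states of the two windows defining the box, and of two sequences of windows tending to $\pm\infty$. These remain windows for the piecewise affine interpolants $f_n,g_n$, which are thus polygonal fluxes. Call $S^n$ the corresponding semigroups. Let $\pi_n$ round $u$ down to a node, without changing $\theta$. For large $n$, this preserves the box, the type and the interfaces. The constant in \eqref{lip} is uniform in $n$.

By Lemma~\ref{closed}, a subsequence of $S^n_t\pi_nP(0)$ converges to an admissible solution with values in the box.

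\smallskip
{\bf 2.} Given two admissible solutions with the same datum, choose the box so that it contains both. Let $P$ be either of them, and fix $(t,x)$. Take $R$ so large that all the profiles below are constant on $]-\infty,-R]$. For $0\le s\le t$, let $\Phi_n(s)$ be the integral from $-R$ to $x$ of the $u$-component of $S^n_{t-s}\pi_nP(s)$. Put $\Phi=\limsup_n\Phi_n$. Then $\Phi(0)$ depends only on the initial datum, while $\Phi(t)=\int_{-R}^xu(t,x')\,dx'$. It suffices to prove that $\Phi$ is constant.

By \eqref{lip} and the semigroup property,
\[
|\Phi(s+h)-\Phi(s)|\le C_1\,e(s,h),\qquad
e(s,h):=\limsup_n\,d\bigl(\pi_nP(s+h),\,S^n_h\pi_nP(s)\bigr).
\]
Potentials and interfaces are uniformly Lipschitz in time. Hence $e(s,h)=\OO(h)$, and $\Phi$ is Lipschitz. It remains to show that $e(s,h)=o(h)$ at every regular time $s$ at which all jumps are admissible.

\smallskip
{\bf 3.} Suppose that $e(s,h_j)>\ve h_j$ for some $\ve>0$ and a sequence $h_j\to0$. Any limit of $S^n_h\pi_nP(s)$ is an admissible solution with datum $P(s)$. By classical uniqueness, it coincides with $P(s+h)$ outside the cones $|x-y_k(s)|\le Lh$, and so do the potentials. The error therefore occurs inside these cones. Passing to a subsequence, we find one cone and indices $n_j$, with mesh $o(h_j)$, having the following property. Within this cone, the potentials or the interfaces of $P(s+h_j)$ and $S^{n_j}_{h_j}\pi_{n_j}P(s)$ differ by at least $\ve h_j/3$.

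Rescale by $h_j$ about the vertex of the cone. Since $s$ is regular, the rescalings of $P$ converge to a single admissible jump $P^*$, together with their potentials and interfaces.

In the rescaled initial datum of the front tracking solution, extend the values at $x=\pm3L$ as constants outside $[-3L,3L]$. Up to time $1$, this does not change the solution in the cone. Up to symmetry, the modified datum $Q_j$ is of type I or II, and its end states converge to those of $P^*$. Let $Q_j^*$ be the Riemann datum with the same end states as $Q_j$. Then $d(Q_j,Q_j^*)\to0$. The solutions $S^{n_j}_tQ_j^*$ are self-similar, so by Lemmas~\ref{closed} and \ref{riem} they converge to $P^*$. By \eqref{lip}, whose constant is uniform in $j$, the potentials of $S^{n_j}_tQ_j$ converge to that of $P^*$. By Lemma~\ref{closed}, their interfaces converge to those of $P^*$ as well. This contradicts the choice of $n_j$.
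\end{proof}

\subsection{Global solutions}

\begin{proof}[Proof of Theorem~\ref{main}]
{\bf 1.} Assume (H), and fix a box containing the initial states. For each interface location $y$, restrict the datum to $[y-r,y+r]$ and extend it by constants. If $r$ is small, each of these localized data is of type I or II, up to symmetry.

For a short time, use the solutions of Lemma~\ref{local} in the cones $|x-y|\le Lt$, and the classical entropy solutions outside them. The two descriptions agree for $Lt<|x-y|<r-Lt$. We thus obtain an admissible solution with values in the box.

Conversely, any admissible solution has $N(t)=N(0)$ for small $t$, and its interfaces stay in these cones. Outside the cones it is the classical entropy solution. Its restriction to one cone, completed by the classical solutions for the localized datum, is an admissible solution of the localized problem. Lemma~\ref{local} gives uniqueness for a short time. This argument can be restarted at any time. By continuity in $\Lloc$, uniqueness holds on every interval $[0,T]$.

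\smallskip
{\bf 2.} Suppose that the solution has been constructed on $[0,T[$, with $T<\infty$ and with values in the box. The number of interfaces, their speeds and the total variation are uniformly bounded. Hence $P(t)$ has a limit in $\Lloc$ as $t\to T$. This limit is a piecewise monotone profile with values in the box, and with at most $N(T-)$ interfaces. By Step 1, the solution extends beyond $T$. This proves (a).

\smallskip
{\bf 3.} Suppose that (H) fails. By (S2) we may assume that there is an affine function $\ell^*$ whose graph over $[R,\infty[$ lies in $\Sigma$ and misses one of the two graphs. Take $\bar u\equiv R$, with $\bar\theta=1$ for $x<0$ and $\bar\theta=0$ for $x>0$.

The bound on the propagation speed does not use (H). Hence, for small $t$, an admissible solution would be of type I with $u_l=u_r=R$. In particular $u\ge R$. At a.e.\ such time, its interface would be an admissible jump from an $f$-state to a $g$-state. These two states, and the end of the forward crossing from the one with the larger value of $u$, are three alternating contacts in $[R,\infty[$. By \eqref{rigid}, the line of the jump is $\ell^*$. Then $\ell^*$ meets both graphs over $[R,\infty[$, a contradiction. This proves (b).
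\end{proof}

\section{Concluding remarks}

The crossing condition can involve the fluxes beyond the range of the solution, and the necessity of (H) refers to this notion of admissibility. We do not claim that it is the only possible extension of the Lax condition. For convex fluxes this dependence disappears, by Remark~\ref{convex}.

By Lemma~\ref{local}, the estimate \eqref{lip} passes to the limit. It thus holds for all fluxes satisfying (A) and (H), for data of type I or II. Our constant degenerates as $u_l-u_r\to0$ in type II, and we have not proved continuous dependence beyond a time at which interfaces cancel. Data with infinitely many interfaces, and fluxes whose graphs intersect, are not treated here.

\end{document}
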